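\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newenvironment{vf}{\left\{\begin{array}{rcl}}{\end{array}\right.}
\DeclareMathOperator{\cycl}{Cycl}
\newcommand{\cdim}{\mathop{\mathrm{co\textrm{-}dim}}}
\newcommand{\ii}{\mathrm{i}}

\title{Fractal codimension and cyclicity of nilpotent contact points in smooth slow-fast systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the cyclicity of a slow-fast Hopf point in an arbitrary smooth planar slow-fast family is at most its fractal codimension, with equality in generic families. Beyond codimension one, this bound was known for analytic families and for families of Li\'enard type. We then consider nilpotent contact points of contact order $n\ge4$. In Li\'enard families with constant contact and singularity orders, finite fractal codimension still implies finite cyclicity. However, for every even $n\ge 4$ there are polynomial families of this kind with more limit cycles than the fractal codimension. In particular, the Abelian integrals attached to non-generic turning points do not in general form Chebyshev systems. Finally, we show that the chirp of a contact point of infinite codimension has Minkowski dimension $2$, as conjectured by De Maesschalck, Huzak, Janssens and Radunovi\'c.
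\end{abstract}

\tableofcontents

\section{Introduction}
The limit cycles born at a slow-fast Hopf point range from tiny ovals around a focus to canard cycles whose size does not shrink with the singular parameter. Near such a point, a smooth ($C^\infty$) planar slow-fast family is equivalent to
\begin{equation}\label{model}
\begin{vf}
\dot x&=&y-f(x,\lambda)\\
\dot y&=&\epsilon\big(g(x,\epsilon,\lambda)+(y-f(x,\lambda))h(x,y,\epsilon,\lambda)\big),
\end{vf}
\end{equation}
where $\epsilon\ge0$ is small, $\lambda\sim\lambda_0\in\mathbb R^l$, and $f=f_x=g=0$, $f_{xx}\neq0$, $g_x<0$ at $(x,\epsilon,\lambda)=(0,0,\lambda_0)$; see \cite{DDR}. One wants to bound the number of limit cycles in a neighborhood of the origin that does not depend on $(\epsilon,\lambda)$.
\smallskip

The least degenerate case is treated in \cite{DR96,KS,DDW}. For Li\'enard families ($h=0$), Dumortier and Roussarie \cite{DR} introduced a codimension and proved that finite codimension implies finite cyclicity. They also showed that the codimension bounds the cyclicity if certain Abelian integrals form a Chebyshev system, which Li and Liu \cite{LL} later proved. Huzak showed that analytic families can be put in Li\'enard form \cite{H17}, and proved finiteness for a particular smooth non-Li\'enard Hopf point of center type \cite{H19}.
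\smallskip

De Maesschalck, Huzak, Janssens and Radunovi\'c \cite{DHJR} defined a \emph{fractal codimension} $\cdim(p)$ for a large class of nilpotent contact points $p$. It is read off from the Minkowski dimension of a sequence $\mathcal S$ generated by the entry-exit relation, and requires no normal form. For a slow-fast Hopf point they proved that the cyclicity is at most $\cdim(p)$ in three cases: when $\cdim(p)=1$, when the family has a Li\'enard normal form, and when it is analytic \cite[Theorem 3.4]{DHJR}. The recent survey \cite{HRZ} likewise presents the fractal bound for analytic families. \textit{Our aim is to remove these hypotheses and to find out how far the bound extends.} The results are as follows.
\begin{itemize}
\item At every smooth slow-fast Hopf point of finite codimension, the cyclicity is at most
\[\cdim(p)=\frac{1+\dim_B\mathcal S}{2(1-\dim_B\mathcal S)}.\]
Equality holds in generic families. The supremum of the cyclicity over all smooth unfoldings equals $\cdim(p)$, finite or not (Theorem \ref{thm-Hopf}).
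\item At contact points of higher order, finite codimension implies finite cyclicity in Li\'enard families that preserve the contact and singularity orders (Theorem \ref{thm-finite}).
\item For every even contact order $n\ge4$ the bound by $\cdim(p)$ is false, even in such families (Theorem \ref{thm-false}). This also gives a negative answer to the general Chebyshev problem for the integrals introduced by Huzak and Rojas \cite{HR}.
\item The chirp associated with $\mathcal S$ has dimension $2$ when the codimension is infinite, as conjectured in \cite[Remark 2]{DHJR} (Theorem \ref{thm-chirp}).
\end{itemize}

From \cite{DR} we borrow the strategy of differentiating a difference map and dividing it by the coefficients that break reversibility. We do not use the cyclicity theorems of \cite{DR}, and we need no exact Li\'enard form. We normalize a finite jet, absorb the remainder into the last odd term, and estimate the resulting functions directly at all amplitudes. The theorem of Li and Liu enters only for cycles of intermediate size. The counterexample comes from the complex poles of the kernel in Binet's formula for the gamma function.
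\smallskip

Section \ref{sec-prelim} collects the background. The theorems are stated in Section \ref{sec-results} and proved in Section \ref{sec-proofs}. Section \ref{sec-appl} contains an application.

\section{The Minkowski dimension and Chebyshev systems}\label{sec-prelim}
We write $a\simeq b$ if $a/b$ stays between two positive constants. For a bounded set $U\subset\mathbb R^2$, let $|U_r|$ be the area of its $r$-neighborhood. The Minkowski dimension is $\dim_BU=2-\lim_{r\to0}\ln|U_r|/\ln r$, when the limit exists. The set is Minkowski nondegenerate if $|U_r|\simeq r^{2-\dim_BU}$. Both notions are bi-Lipschitz invariant.
\smallskip

Smooth functions $(\phi_0,\dots,\phi_q)$ form an \emph{ECT-system} on an interval if none of the Wronskians $W(\phi_0,\dots,\phi_k)$, $0\le k\le q$, vanishes there. Every nontrivial linear combination then has at most $q$ zeros, counted with multiplicity. The notion is invariant under changes of variable. We use two elementary facts, in which $s>0$ and $\theta=s\frac{d}{ds}$.
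\begin{itemize}
\item[(F1)] Let $\gamma_0,\dots,\gamma_q$ be distinct and let $c_0,\dots,c_q\ne0$. There is $\kappa>0$, depending only on these numbers, such that $(\phi_0,\dots,\phi_q)$ is an ECT-system on any interval on which
\[|\theta^r\phi_i-c_i\gamma_i^rs^{\gamma_i}|\le\kappa s^{\gamma_i},\qquad 0\le i,r\le q.\]
Indeed, after dividing the $i$-th column by $c_is^{\gamma_i}$, the Wronskians with respect to $\ln s$ are close to Vandermonde determinants.
\item[(F2)] If the $\phi_i$ have no zeros near $0$ and $\phi_{i+1}/\phi_i\to0$ as $s\to0^+$, then some combination $\phi_q+\sum_{i<q}c_i\phi_i$ changes sign at least $q$ times. It suffices to choose $c_{q-1},\dots,c_0$ in turn, each small and of the appropriate sign.
\end{itemize}
Put $H(X,Y)=e^{-2Y}(Y-X^2+\frac12)$. The following theorem was conjectured in \cite{DR}, where such systems are called strict Chebyshev systems; see also \cite[Remark 5]{DHJR}.

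\begin{theorem}[Li and Liu \cite{LL}]\label{thm-LL}
Let $J_i(h)=\oint_{H=h}X^{2i-1}dY$. For every $q\ge0$, $(J_0,\dots,J_q)$ is an ECT-system on $]0,\frac12[$.
\end{theorem}

\section{Definitions and statement of results}\label{sec-results}

\subsection{Slow-fast model and fractal codimension}
Let $X_{\epsilon,\lambda}$ be a smooth slow-fast family on a surface, with a nilpotent contact point $p$ for $\lambda=\lambda_0$. By \cite[Proposition 2.1]{DDR}, near $p=(0,0)$ it is smoothly equivalent to a family \eqref{model} with $f(0,\lambda_0)=f_x(0,\lambda_0)=0$. The \emph{contact order} $n$ and the \emph{singularity order} $m$ are the orders at $x=0$ of $f(x,\lambda_0)$ and $g(x,0,\lambda_0)$. As in \cite{DHJR}, we assume throughout:
\begin{itemize}
\item[\textbf{A}] $n$ is even and $m$ is odd.
\item[\textbf{B}] $m\le2(n-1)$.
\end{itemize}
A slow-fast Hopf point is the case $(n,m)=(2,1)$ with $g_x(0,0,\lambda_0)<0$.

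We may suppose that $f(x,\lambda_0)>0$ for small $x\ne0$. For small $y>0$, let $\alpha(y)<0<\omega(y)$ be the solutions of $f(x,\lambda_0)=y$. The slow divergence integral is
\[I(y,\tilde y)=-\int_{\alpha(y)}^{\omega(\tilde y)}\frac{f_x(x,\lambda_0)^2}{g(x,0,\lambda_0)}\,dx,\qquad I(y):=I(y,y).\]
It is invariant under smooth equivalence \cite{DDR}. Fractal sequences require one more assumption:
\begin{itemize}
\item[\textbf{C}] $I(y)\ne0$ for small $y>0$.
\end{itemize}
Under Assumption C, one of the recursions $I(y_k,y_{k+1})=0$ and $I(y_{k+1},y_k)=0$ defines a sequence $y_k\downarrow0$. The set $\mathcal S=\{(0,y_k)\}$ is the \emph{fractal sequence}. The union $\mathcal C_{\mathcal S}$ of the fast orbits through its points is the \emph{chirp}. Set
\begin{equation}\label{exponents}
l_i=n+2i-1,\qquad \gamma_i=\frac{2n-m+2i-2}{n}.
\end{equation}
By \cite[Theorems 3.1 and 3.2, and Section 4.1]{DHJR}, there are two possibilities.
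\begin{itemize}
\item $|I(y)|\simeq y^{\gamma_q}$ for an integer $q\ge1$. Then $\cdim(p)=q$, and
\begin{equation}\label{gaps}
y_k\simeq k^{-\frac{n}{2q-1}},\qquad y_k-y_{k+1}\simeq y_k^{\frac{n+2q-1}{n}},\qquad \dim_B\mathcal S=\frac{2q-1}{n+2q-1}.
\end{equation}
\item $I(y)=O(y^r)$ for every $r$. Then $\cdim(p)=\infty$. Under Assumption C, $y_k-y_{k+1}=O(y_k^r)$ for every $r$, and $\dim_B\mathcal S=1$.
\end{itemize}
In the second case we call the codimension infinite whether or not Assumption C holds.

The \emph{cyclicity} $\cycl(X_{\epsilon,\lambda},p)$ is the least $N$ for which there are neighborhoods of $p$ and of $(0,\lambda_0)$ such that, for all parameters in the second, the first contains at most $N$ limit cycles. An \emph{unfolding} of $X_{\epsilon,\lambda_0}$ is a smooth slow-fast family that coincides with $X_{\epsilon,\lambda_0}$ near $p$ at some value of its regular parameter.

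\subsection{Slow-fast Hopf points}
Let $p$ be a slow-fast Hopf point. The contact point persists as $p_\lambda=(x_\lambda,y_\lambda)$, and we put $b(\lambda)=g(x_\lambda,0,\lambda)$. If $b(\lambda)=0$, then $p_\lambda$ is a slow-fast Hopf point. Its slow divergence integral has an expansion $\sum_{i\ge1}I_i(\lambda)y^{i+1/2}$, where $y$ is the height above $p_\lambda$.

\begin{definition}
Let $\cdim(p)=q<\infty$. The family is \emph{generic} at $p$ if $db(\lambda_0)\ne0$ and $dI_1,\dots,dI_{q-1}$ are linearly independent on $\ker db(\lambda_0)$.
\end{definition}
A change of coordinates multiplies $b$ by a nonvanishing function and acts triangularly on the $I_i$, so this notion is intrinsic.

\begin{theorem}\label{thm-Hopf}
Let $p$ be a slow-fast Hopf point of a smooth slow-fast family $X_{\epsilon,\lambda}$.
\begin{enumerate}
\item If $\cdim(p)<\infty$, then $\cycl(X_{\epsilon,\lambda},p)\le\cdim(p)$. The bound remains valid when limit cycles are counted with multiplicity.
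\item If, moreover, the family is generic at $p$, then $\cycl(X_{\epsilon,\lambda},p)=\cdim(p)$.
\item Whether $\cdim(p)$ is finite or not, it is the supremum of the cyclicity of $p$ over all smooth unfoldings of $X_{\epsilon,\lambda_0}$.
\end{enumerate}
\end{theorem}
We prove Theorem \ref{thm-Hopf} in Section \ref{sec-Hopf}.

\subsection{Contact points of higher order}
Consider smooth Li\'enard families in which $n$ and $m$ do not vary:
\begin{equation}\label{Lienard}
\begin{vf}
\dot x&=&y-x^n\hat f(x,\epsilon,\lambda)\\
\dot y&=&-\epsilon x^m\hat g(x,\epsilon,\lambda),
\end{vf}
\qquad \hat f(0,0,\lambda_0)\ne0,\quad \hat g(0,0,\lambda_0)>0.
\end{equation}

\begin{theorem}\label{thm-finite}
Let $n,m$ satisfy Assumptions A and B, and let $q\ge1$. There is a number $\mathcal N(n,m,q)<\infty$ that bounds the cyclicity of the origin in every family \eqref{Lienard} in which the origin has fractal codimension $q$.
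\end{theorem}

In view of Theorem \ref{thm-Hopf}, one might expect to be able to take $\mathcal N(n,m,q)=q$. This is not the case.

\begin{theorem}\label{thm-false}
Let $n\ge4$ be even.
\begin{enumerate}
\item For every odd $m\le2(n-1)$ and every $q\ge1$, the system $\dot x=y-x^n-x^{l_q}$, $\dot y=-\epsilon x^m$ has fractal codimension $q$ at the origin, and has a polynomial unfolding of cyclicity at least $q+\frac n2-1>q$.
\item For infinitely many $q$, the origin has cyclicity at least $q+1$ at $\lambda=0$ in the family
\begin{equation}\label{counter}
\begin{vf}
\dot x&=&y-x^n-\sum_{i=1}^{q-1}\lambda_ix^{n+2i-1}-x^{n+2q-1}\\
\dot y&=&-\epsilon x^{n-1}.
\end{vf}
\end{equation}
This family is of type \eqref{Lienard} and has fractal codimension $q$ at $\lambda=0$.
\end{enumerate}
\end{theorem}
Theorems \ref{thm-finite} and \ref{thm-false} are proved in Sections \ref{sec-finite} and \ref{sec-false}.

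\begin{remark}
1. Up to normalization, the Melnikov functions of \eqref{counter} are integrals studied in \cite{HR}. We exhibit a combination of the first $q$ of them with $q+1$ sign changes. Hence they do not span a Chebyshev space, with or without the additional integral of \cite{HR} that belongs to the breaking parameter. So Theorem \ref{thm-LL} does not extend to any even $n\ge4$.

2. For $n\ge4$ we do not determine the optimal value of $\mathcal N(n,m,q)$, nor the least $q$ in Theorem \ref{thm-false}.2. We also prove no upper bound for unfoldings that change $n$ or $m$.
\end{remark}

\subsection{Chirps}
\begin{theorem}\label{thm-chirp}
Under Assumptions A, B and C,
\[\dim_B\mathcal C_{\mathcal S}=2-\frac{n+1}{n}\,(1-\dim_B\mathcal S)\]
in every codimension. In particular, $\dim_B\mathcal C_{\mathcal S}=2$ if $\cdim(p)=\infty$. The chirp is Minkowski nondegenerate if and only if $2\le\cdim(p)<\infty$. If $\cdim(p)=1$, then $|(\mathcal C_{\mathcal S})_r|\simeq r\ln(1/r)$.
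\end{theorem}
In finite codimension the dimension formula is due to \cite{DHJR}. The last sentence corrects the nondegeneracy assertion of \cite[Theorems 3.1 and 3.2]{DHJR} in codimension one. The proof is in Section \ref{sec-chirp}.

\section{Proof of the main results}\label{sec-proofs}
We call the settings of Theorems \ref{thm-Hopf} and \ref{thm-finite} case (H) and case (L). We put $i_0=0$ in case (H) and $i_0=1$ in case (L). We write $\mu=(\epsilon,\lambda)$ and $\mu_0=(0,\lambda_0)$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{A normal form of finite order}
\begin{lemma}\label{lem-nf}
Fix $q\ge1$. In both cases the family is smoothly equivalent, near $p$ and $\mu_0$, to
\begin{equation}\label{nf}
\begin{vf}
\dot x&=&y-x^n-E(x,\mu)-\sum_{i=i_0}^qa_i(\mu)x^{l_i}-R(x,y,\mu)\\
\dot y&=&-\epsilon x^m.
\end{vf}
\end{equation}
Here $E=O(x^{n+2})$ is an even polynomial in $x$, $R=O(|(x,y)|^{l_q+1})$ and $R(0,y,\mu)=0$. In case (H), $a_0(\mu_0)=0$. If $1\le i\le q$, $\epsilon=0$, and $a_k=0$ for all $k<i$, then
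\begin{equation}\label{Iexp}
I(y)=\frac{2(2i+m)}{\gamma_i}\,a_iy^{\gamma_i}+o(y^{\gamma_i}).
\end{equation}
Thus $\cdim(p)=q$ if and only if $a_1=\dots=a_{q-1}=0\ne a_q$ at $\mu_0$.
\end{lemma}
\begin{proof}
\textit{Case (H).} The equations $y=f$, $g=0$ define a point that depends smoothly on $\mu$. Translate it to the origin and take $-(g+(y-f)h)$ as the new coordinate $x$. The family becomes
\[\dot x=P(x,y),\qquad\dot y=-\epsilon x,\]
with $P(0,0)=0$, $P_y(0,0)>0$, and $P_x(0,0)=0$ at $\mu_0$. This form is preserved if we multiply the field by a function $\Theta>0$ and take $x\Theta$ as the new $x$. The function $P$ is then replaced by $\Theta\big((x\Theta)_xP-\epsilon x^2\Theta_y\big)$.

A constant $\Theta$ gives $P=y-a_0x+O(|(x,y)|^2)$. Next let $\Theta=1+\chi$, with $\chi$ homogeneous of degree $k-1\ge1$. The terms of degree less than $k$ are unchanged, and those of degree $k$ change by
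\[(y-a_0x)(2\chi+x\chi_x)+a_0x\chi-\epsilon x^2\chi_y.\]
At $\mu_0$ this linear map of $\chi$ is a bijection onto the homogeneous polynomials of degree $k$ that are divisible by $y$. Hence, for $\mu\sim\mu_0$, a smooth choice of $\chi$ removes every monomial of degree $k$ that contains $y$. Do this for $k=2,\dots,2q+1$. Then $\Theta=(y/P(0,y))^{1/2}$ achieves $P(0,y)=y$ without changing the $(2q+1)$-jet. The coefficient of $x^2$ is nonzero because the contact order is $2$. A scaling $(x,y)\mapsto(\varrho x,\varrho y)$, with $\varrho\neq0$, normalizes it.

\textit{Case (L).} Define $\tilde x$ by $\tilde x^md\tilde x=x^m\hat g\,dx$ and $\tilde x(0)=0$, and divide the field by $d\tilde x/dx$. This reduces us to $\hat g=1$. Since $(m+1)/2<n$, a scaling of $(x,y)$ with weights $(1,(m+1)/2)$ and a change of time, followed if necessary by $(x,y)\mapsto(-x,-y)$, give $\hat f(0,\mu)=1$. Taylor's formula then yields \eqref{nf}.

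\textit{Proof of \eqref{Iexp}.} The critical curve is $y=F(x)$, with $F=x^n+E+\sum a_kx^{l_k}+O(x^{l_q+1})$. The nonzero eigenvalue along it is $-F'(x)(1+O(x^{l_q}))$. Therefore
\[I(y)=\int_0^y\Big[\frac{F'(x)}{x^m}\Big]_{x=\alpha(\zeta)}^{x=\omega(\zeta)}d\zeta+o(y^{\gamma_q}).\]
Let $x_0>0$ solve $x_0^n+E(x_0)=\zeta$. The roots of $F=\zeta$ are $\pm x_0-\frac{a_i}{n}x_0^{2i}+O(x_0^{2i+1})$. At these roots,
\begin{equation}\label{branch}
\frac{F'(x)}{x^m}=\frac{nx_0^{n-1}+E'(x_0)}{x_0^m}\pm(2i+m)a_i\zeta^{\gamma_i-1}+o(\zeta^{\gamma_i-1}),
\end{equation}
because $l_i-(n-1-m)=2i+m$. Integration gives \eqref{Iexp}.
\end{proof}

\subsection{Uniform estimates for the half-return map}\label{sec-est}
Suppose that $\cdim(p)=q<\infty$, so that $a_q\ne0$ near $\mu_0$. We absorb the remainder into the last odd term by setting
\[e_i=x^{l_i}\quad(i<q),\qquad e_q=x^{l_q}+R/a_q.\]
Put $\epsilon=\delta^{2n-1-m}$, $x=\delta X$ and $y=\delta^nY$, and divide the field by $\delta^{n-1}$. We obtain
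\begin{equation}\label{scaled}
\begin{vf}
\dot X&=&P:=Y-X^n-E^\delta(X)-\sum_{i=i_0}^q\bar a_ie_i^\delta(X,Y)\\
\dot Y&=&-X^m,
\end{vf}
\qquad \bar a_i=\delta^{2i-1}a_i.
\end{equation}
The functions $E^\delta=\delta^{-n}E(\delta X)$ and $e_i^\delta=\delta^{-l_i}e_i(\delta X,\delta^nY)$ are smooth up to $\delta=0$, with $E^0=0$ and $e_i^0=X^{l_i}$. Note that $P(0,Y)=Y$.

From now on $\delta$, $\bar a$ and $\mu$ are independent parameters. The parameter $\mu$ enters only through $E$ and $e_q$, and all estimates are uniform in it. Fix a bound $M_0$ for the $|a_i(\mu)|$. We call the parameters \emph{$\eta$-small} if
\[0\le\delta\le\eta,\qquad|\bar a_0|\le\eta,\qquad|\bar a_i|\le M_0\delta^{2i-1}\quad(i\ge1).\]
The condition on $\bar a_0$ is void in case (L). The \emph{unperturbed system} is \eqref{scaled} with $\delta=0$ and $\bar a=0$.

Follow the orbit of $(0,s)$, $s>0$, through $X>0$ until it meets the negative $Y$-axis at a point $(0,\pi(s))$. Along this arc define
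\[A(s)=\int(P_X+2X^m)\,dt,\qquad A_i=\frac{\partial A}{\partial\bar a_i}.\]
Put $k=(m+1)/2$ and $\gamma_i^0=(l_i-k)/k$.

\begin{lemma}\label{lem-est}
There are nonzero constants $c_i^0,c_i^\infty$, depending only on $n$ and $m$, with the following property. For every $\kappa>0$ there are $s_1,s_2,\rho>0$ such that statements 1 and 2 hold for all $\rho$-small parameters and all $0\le r\le q$.
\begin{enumerate}
\item On $]0,s_1]$ the map $\pi$ is defined, $\pi(0^+)=0$, $A$ is bounded, and
\[|\theta^rA_i-c_i^0(\gamma_i^0)^rs^{\gamma_i^0}|\le\kappa s^{\gamma_i^0}.\]
\item For $s_2\le s\le(\rho/\delta)^n$ the map $\pi$ is defined, and
\[|\theta^rA_i-c_i^\infty\gamma_i^rs^{\gamma_i}|\le\kappa s^{\gamma_i}.\]
\item On every compact subinterval of $]0,\infty[$, the map $\pi$ is defined for sufficiently small parameters. As $(\delta,\bar a)\to0$, the functions $A_i$ converge there, with all derivatives, to analytic functions $A_i^*$ that depend only on $n$ and $m$.
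\end{enumerate}
\end{lemma}
\begin{proof}
\textit{Statement 1.} Put $s=\sigma^k$, $X=\sigma\xi$, $Y=\sigma^k\zeta$ and $\beta_i=\sigma^{l_i-k}\bar a_i$, and divide the field by $\sigma^{k-1}$. Since $n>k$ and $R=O(|(x,y)|^{l_q+1})$, the resulting system is smooth in $(\sigma,\beta,\delta)$. At $\sigma=0$ it is
\[\xi'=\zeta-\sum\beta_i\xi^{l_i},\qquad \zeta'=-\xi^m.\]
For $\beta=0$ this is a Hamiltonian center. Hence the orbit of $(0,1)$ reaches the negative $\zeta$-axis for small parameters, and $A=\mathcal A(\sigma,\beta,\delta)$ is smooth near the origin. At the origin the integrand of $\mathcal A$ vanishes identically, so there
\[\partial_{\beta_i}\mathcal A=-l_i\int\xi^{l_i-1}dt=:c_i^0\ne0.\]
Now $A_i=s^{\gamma_i^0}\partial_{\beta_i}\mathcal A$. The operator $\theta$ acts on functions of $(\sigma,\beta)$ as a linear vector field, which vanishes at the origin. The estimate follows.
\smallskip

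\textit{Statement 3.} Consider an orbit of the unperturbed system in $X>0$. Along it $Y$ decreases and $X$ stays bounded. It can leave the half-plane only through the negative $Y$-axis, and it does so in finite time once $Y<0$. If $Y\ge0$ for all positive times, the orbit must tend to the origin. It would then cross the small arcs of statement 1, which is impossible. So every such orbit meets the negative $Y$-axis, and the intersection is transverse. Statement 3 follows from smooth dependence on parameters.
\smallskip

\textit{Statement 2.} Fix a large $s_0=\ell^n$ with $\delta\ell\le\rho$. Put $X=\ell\xi$, $Y=\ell^n\zeta$ and $\bar\epsilon=\ell^{m+1-2n}$, and divide the field by $\ell^{n-1}$. We get the field
\begin{equation}\label{top}
\mathcal X=\bar P\,\partial_\xi-\bar\epsilon\,\xi^m\partial_\zeta,\qquad
\bar P=\zeta-\xi^n-E^{\delta\ell}(\xi)-\sum\alpha_ie_i^{\delta\ell}(\xi,\zeta),
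\end{equation}
where $\alpha_i=\ell^{2i-1}\bar a_i=O(\rho)$. On $\mathcal K=[0,2]\times[\frac12,\frac32]$, the function $\bar P$ is $O(\rho)$-close to $\zeta-\xi^n$, with all derivatives. By Assumption B, $\bar\epsilon$ is a negative power of $s_0$.

Call a quantity \emph{tame} if it is $O(s_0^C)$ for some $C$, uniformly in the parameters. Let $\partial$ denote a derivative $\partial_s^r\partial_{\bar a}^\nu$, evaluated at $s=s_0$. We first bound the derivatives of the orbit, which we cut into three pieces.

\textit{First piece.} In the variable $v=(\zeta-1)/\bar\epsilon$, the field \eqref{top} is a regular perturbation of $\xi'=1-\xi^n$, $v'=-\xi^m$. Fix $v_1>0$ so that the orbit of the latter system through $(0,0)$ meets $v=-v_1$ at some $\xi\in\,]\frac34,1[$. Down to the level $Y_2=s_0(1-\bar\epsilon v_1)$, our orbit then depends smoothly on $\alpha$ and on $(s/s_0-1)/\bar\epsilon$, with bounded derivatives. So its derivatives $\partial$ are tame.

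\textit{Second piece.} Let $\mathcal R=\{Y_1\le Y\le s_0,\ \frac12\le XY^{-1/n}\le2\}$, where $Y_1\ge1$ is a constant. The rescaling \eqref{top}, with $Y^{1/n}$ in place of $\ell$, shows that on $\mathcal R$
\[P=Y-X^n+O(\rho Y),\qquad P_X=-nX^{n-1}(1+O(\rho)).\]
It also shows that all derivatives of $P$ with respect to $X$ and $\bar a$ are tame there.

On the left side of $\mathcal R$ we have $P>0$. On the right side,
\[\frac{d}{dt}(X-2Y^{1/n})\le-Y+CY^{(m+1)/n-1}.\]
This is negative if $Y_1$ is large, because $m+1<2n$. Fix such a $Y_1$. The orbit then stays in $\mathcal R$ from the level $Y_2$ to the level $Y_1$.

On this piece $U=X^{m+1}/(m+1)$ satisfies $dU/dY=-P$, and $-P_U\ge cY^{(n-1-m)/n}$. Each derivative $z=\partial U$ satisfies an equation $dz/dY=-P_Uz+\varphi$. Here $\varphi$ is a sum of products of derivatives of $P$ and lower derivatives of $U$. If $r\ge1$, each product contains an $s$-derivative of $U$. Apply variation of constants downward from $Y_2$, and induct on the order of $\partial$. This shows that $\partial U$ is tame, and that
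\[|\partial U(Y)|\le Cs_0^C\exp\Big(-c\int_Y^{Y_2}u^{(n-1-m)/n}du\Big)\qquad\text{if }r\ge1.\]
For $Y\le s_0/2$ the right-hand side is $O(s_0^Ce^{-c/\bar\epsilon})$.

\textit{Third piece.} The possible starting points on the level $Y_1$ form a fixed compact set. By the proof of statement 3, for small $\rho$ the orbit continues to the negative $Y$-axis. It depends smoothly on its starting point and on the parameters, with bounded derivatives.

Consequently $\pi$ is defined near $s_0$, and every $\partial A$ is tame. If $r\ge1$, the part of the orbit below the level $s_0/2$ contributes $O(s_0^Ce^{-c/\bar\epsilon})$ to $\partial A$. Above that level, $\int2X^mdt=2s-s_0$ does not depend on $\bar a$. It remains to study $\int\bar P_\xi\,dt$ along the orbit of $\mathcal X$ from $(0,s/s_0)$ to its point $(\xi_1,\frac12)$. This arc lies in $\mathcal K$.

\textit{The leading term.} On $\mathcal K$ the zeros of $\bar P$ are simple and form a graph $\xi=\xi_*(\zeta)>0$. Given a smooth function $\psi$ on $\mathcal K$, define $B_0(\zeta)$ and $B_1(\xi,\zeta)$ by
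\[B_0'=-\frac{\psi(\xi_*,\zeta)}{\xi_*^m},\quad B_0(\tfrac12)=0,\qquad
\partial_\xi B_1=\frac{\psi+\xi^mB_0'}{\bar P},\quad B_1(0,\zeta)=0.\]
Both are smooth, also in the parameters, and
\[\psi=\mathcal X(B_0/\bar\epsilon+B_1)+\bar\epsilon\,\xi^m\partial_\zeta B_1.\]
Start from $\psi=\bar P_\xi$ and repeat the construction on the remainder, $M$ times in all. We get $\bar P_\xi=\mathcal X(B/\bar\epsilon)+\bar\epsilon^M\psi_M$, where $B$ and $\psi_M$ are smooth and $B=B_0+O(\bar\epsilon)$ with all derivatives. Hence
\[\int\bar P_\xi\,dt=\frac{B(\xi_1,\frac12)-B(0,s/s_0)}{\bar\epsilon}+\bar\epsilon^M\int\psi_M\,dt.\]
By the bounds on the first two pieces, $\partial\int\psi_Mdt=O(s_0^C)$, with an exponent $C$ that does not depend on $M$. If $r\ge1$, then $\partial B(\xi_1,\frac12)$ is exponentially small. Take $M$ large and use $\ell^{2i-1}/\bar\epsilon=s_0^{\gamma_i}$. For $1\le r\le q$ we obtain
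\[\partial_s^rA_i(s_0)=-s_0^{\gamma_i-r}\big(\partial_\zeta^r\partial_{\alpha_i}B_0(1)+O(\bar\epsilon)\big).\]
At $\alpha=0$ and $\delta\ell=0$, the computation in \eqref{branch} gives $\partial_{\alpha_i}B_0'=(2i+m)\zeta^{\gamma_i-1}$. It is also valid for $i=0$ in case (H). With $c_i^\infty=-(2i+m)/\gamma_i$, we conclude that at $s=s_0$
\[\partial_s^r\big(A_i-c_i^\infty s^{\gamma_i}\big)=O(\rho+\bar\epsilon)\,s^{\gamma_i-r},\qquad1\le r\le q.\]
This proves statement 2 for $r\ge1$. For $r=0$, integrate the estimate for $r=1$ from a large fixed $s_3$. The value $A_i(s_3)$ is bounded uniformly in the parameters, and $\gamma_i>0$. So the estimate holds for $s\ge s_2$ once $s_2$ is large compared with $s_3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-finite}}\label{sec-finite}
The first part of the argument applies to both cases. Let $V=\{|x|<\rho,\ |y|<\rho^n\}$.

The reflection $(X,t)\mapsto(-X,-t)$ turns \eqref{scaled} into a system of the same form, with $\bar a$ replaced by $-\bar a$ and $e_q$ by $-e_q(-x,y)$. We mark the objects built from this new $e_q$ with a check. Put $H_0(Y)=H(0,Y)$ and
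\[\Delta(s)=H_0(\pi(s,\bar a))-H_0(\check\pi(s,-\bar a)).\]
A periodic orbit of \eqref{scaled} crosses each half of the $Y$-axis once, and $H_0$ is a diffeomorphism on $Y<0$. So the periodic orbits in $V$ give zeros of $\Delta$ in $]0,(\rho/\delta)^n[$, with the same multiplicities. Moreover, $\Delta(0^+)=0$.

The formula for the derivative of a transition map reads $\pi'=(s/\pi)\exp\int P_Xdt$. Since $H_0'=-2Ye^{-2Y}$ and $\int2X^mdt=2s-2\pi$, it gives
\begin{equation}\label{Delta}
\Delta'(s)=H_0'(s)\big(e^{A(s,\bar a)}-e^{\check A(s,-\bar a)}\big).
\end{equation}
By Rolle's theorem, $\Delta$ has no more zeros than $D(s)=A(s,\bar a)-\check A(s,-\bar a)$. This holds both with and without multiplicities. The two systems coincide when $\bar a=0$, so
\begin{equation}\label{division}
D=\sum_{i=i_0}^q\bar a_i\Phi_i,\qquad\Phi_i(s)=\int_0^1\big(A_i(s,t\bar a)+\check A_i(s,-t\bar a)\big)\,dt.
\end{equation}
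This combination is nontrivial for $\delta>0$, because $\bar a_q\ne0$.

Choose $\kappa$ small and apply Lemma \ref{lem-est} to both systems. By (F1), for $\rho$-small parameters,
\begin{equation}\label{ends}
(\Phi_{i_0},\dots,\Phi_q)\text{ is an ECT-system on }]0,s_1]\text{ and on }[s_2,(\rho/\delta)^n].
\end{equation}
On $[s_1,s_2]$, the $\Phi_i$ converge to $2A_i^*$ with all derivatives as $(\delta,\bar a)\to0$.
\smallskip

Now consider case (L), where the parameters are $\eta$-small as soon as $\delta\le\eta$. The Wronskians $W(A_1^*,\dots,A_j^*)$, $1\le j\le q$, are analytic. By \eqref{ends} with $\delta=0$, they do not vanish near $0$ or near $\infty$. So their total number $Z$ of zeros, with multiplicity, is finite and depends only on $n,m,q$.

For small $\delta$, the Wronskians of the $\Phi_i$ have at most $Z$ zeros in total. On each of the at most $Z+1$ complementary intervals, $D$ has at most $q-1$ zeros. Thus $D$ has fewer than $q(Z+1)$ zeros. There are no periodic orbits for $\epsilon=0$, and Theorem \ref{thm-finite} follows.\qed

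\subsection{Proof of Theorem \ref{thm-Hopf}}\label{sec-Hopf}
In case (H), the parameter $\bar a_0=a_0/\delta$ need not be small. The next lemma shows that it is small whenever there is a periodic orbit.

\begin{lemma}\label{lem-apriori}
Let $\rho$ and $|\mu-\mu_0|$ be sufficiently small. For every $\eta>0$ there is $\delta_0>0$ such that \eqref{nf} has no periodic orbit in $V$ when $0<\delta\le\delta_0$ and $|\bar a_0|\ge\eta$.
\end{lemma}
\begin{proof}
By reflection we may assume that $\bar a_0\ge\eta$. Since $R$ is divisible by $x$, on $V$ we can write
\[P=Y-X^2-XG,\qquad |G-\bar a_0|\le C\delta(X^2+|Y|).\]
A periodic orbit consists of two graphs $X=X_\pm(Y)$, with $\pm X_\pm\ge0$, over an interval $[\pi,s]$, where $\pi<0<s$. The functions $U_\pm=X_\pm^2$ vanish at the end points and satisfy $U'=2U-2Y+2XG$. Multiply by $e^{-2Y}$, integrate, and subtract the two equations. This gives
\begin{equation}\label{balance}
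\int_\pi^se^{-2Y}\big(|X_+|G_++|X_-|G_-\big)\,dY=0,
\end{equation}
where $G_\pm=G(X_\pm,Y)$.

As $\delta|X|<\rho$, we have $|2X(G-\bar a_0)|\le\frac12(U+|Y|)$ for small $\rho$. Hence
\begin{gather*}
U_+'\ge U_+-3|Y|,\qquad U_-'\ge U_--3|Y|-2\bar a_0^2,\\
U_+'\ge|Y|\quad(Y\le0),\qquad U_-'\le3U_--Y\quad(Y\ge0).
\end{gather*}
Integrating the first two inequalities downward from $s$ gives $U_\pm\le3|Y|+3+2\bar a_0^2$ and $U_+(0)\le3$. The third then gives $\pi\ge-\sqrt6$.

Thus $|G_\pm-\bar a_0|\le C\delta(|Y|+1+\bar a_0^2)$, where $\delta\bar a_0=a_0$ is small. Put $L=c\bar a_0/\delta$, with $c$ a small constant. For small $\delta$ we have $L\ge\max(3,\bar a_0)$, and $G_\pm\ge\bar a_0/2$ wherever $Y\le L$. So \eqref{balance} forces $s>L$.

The fourth inequality now gives $U_-\ge e^{-3}$ on $[1,2]$. Therefore the range $Y\le L$ contributes at least a fixed positive multiple of $\eta$ to \eqref{balance}. The range $Y\ge L$ contributes $O(L^3e^{-2L})$. Since $L\ge c\eta/\delta$, this is a contradiction for small $\delta$.
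\end{proof}

\textit{Proof of Theorem \ref{thm-Hopf}.1.} The unperturbed system has the first integral $H$, and for it $P_X+2X\equiv0$. Hence
\[A_i^*(s)=-(2i+1)\int X^{2i}dt,\]
where the integral is taken over the right half of the oval $H=H_0(s)$. This is a nonzero constant multiple of $J_i(H_0(s))$. The function $H_0$ maps $]0,\infty[$ diffeomorphically onto $]0,\frac12[$. By Theorem \ref{thm-LL}, $(A_0^*,\dots,A_q^*)$ is an ECT-system on $]0,\infty[$.

Choose $s_1,s_2,\rho$ as in \eqref{ends}, with $\rho$ small enough for Lemma \ref{lem-apriori}. Next choose $\eta\le\rho$ so that the Wronskians of the $\Phi_i$ do not vanish on $[s_1,s_2]$ for $\eta$-small parameters. Finally take $\delta_0\le\eta$ from Lemma \ref{lem-apriori}, and let $0<\delta\le\delta_0$.

If $|\bar a_0|\ge\eta$, there is no periodic orbit in $V$. Otherwise $(\Phi_0,\dots,\Phi_q)$ is an ECT-system on all of $]0,(\rho/\delta)^n]$. By \eqref{division}, $D$ then has at most $q$ zeros with multiplicity, and so does $\Delta$.
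\smallskip

\textit{Proof of Theorem \ref{thm-Hopf}.2.} In \eqref{nf} with $\epsilon=0$, the contact point lies at $x=-a_0/2+O(a_0^2)$. So $b(\lambda)$ is $a_0(0,\lambda)$ times a nonvanishing function. On $\{b=0\}$, the coefficients $I_1,\dots,I_q$ are smooth functions of the $a_i$ and the coefficients of $E$. By \eqref{Iexp}, $I_i=4a_i$ modulo the ideal generated by $a_1,\dots,a_{i-1}$. Genericity therefore means that $\lambda\mapsto(a_0,\dots,a_{q-1})(0,\lambda)$ is a submersion at $\lambda_0$.

Given constants $z_0,\dots,z_{q-1}$, we can thus find $\lambda(\delta)\to\lambda_0$ such that $a_i=a_qz_i\delta^{2(q-i)}$ for $i<q$. Put $z_q=1$. Then $\bar a_i=a_qz_i\delta^{2q-1}$ for all $i$. By \eqref{Delta}, \eqref{division} and dominated convergence,
\[\frac{\Delta(s)}{a_q\delta^{2q-1}}\longrightarrow\sum_{i=0}^qz_i\Psi_i(s),\qquad\Psi_i(s)=2\int_0^sH_0'(u)A_i^*(u)\,du.\]
Lemma \ref{lem-est}.1 gives $|\Psi_i(s)|\simeq s^{2i+2}$ near $0$. By (F2), we can choose the $z_i$ so that the limit changes sign $q$ times. For small $\delta$ this yields $q$ limit cycles, which shrink to $p$ as $\delta\to0$.
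\smallskip

\textit{Proof of Theorem \ref{thm-Hopf}.3.} Suppose that $\cdim(p)=q<\infty$. In \eqref{nf} with $\lambda=\lambda_0$, subtract $\sum_{i=0}^{q-1}\lambda_i'x^{2i+1}$ from $\dot x$. This is a generic unfolding, so the first two statements give the result.

If $\cdim(p)=\infty$, take any $q$ and subtract $\sum_{i=0}^{q}\lambda_i'x^{2i+1}$ instead. At $\lambda'=(0,\dots,0,\lambda_q')$, with $\lambda_q'\ne0$ arbitrarily small, the origin has codimension $q$ and the family is generic. So the cyclicity at $\lambda'=0$ is at least $q$.\qed

\subsection{Proof of Theorem \ref{thm-false}}\label{sec-false}
The assertions about the codimension follow from \eqref{Iexp}. Both families below are analytic, so each sign change of a first Melnikov function produces a limit cycle.
\smallskip

\textit{Proof of Theorem \ref{thm-false}.1.} Subtract $\sum\lambda_lx^l$ from $\dot x$, where $l$ runs over the odd numbers less than $l_q$. Put $\lambda_l=z_l\delta^{l_q-l}$ and $z_{l_q}=1$. The rescaling of Section \ref{sec-est} gives
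\[\dot X=Y-X^n-\delta^{2q-1}\sum z_lX^l,\qquad\dot Y=-X^m.\]
For $\delta=0$ the origin is a center, by Lemma \ref{lem-est} and reversibility. Up to a nonvanishing factor, the first Melnikov function is $\sum z_l\oint wX^{l+m}dt$, where $w=\exp(-\int\operatorname{div})>0$. The exponents $l+m$ are even. So the $q+n/2$ integrals are positive, and the quotient of each by the preceding one tends to $0$ at the center. Now apply (F2).
\smallskip

\textit{Proof of Theorem \ref{thm-false}.2.} Put $d=n/2\ge2$ and $\nu_i=l_i/n=\nu_1+(i-1)/d$. We proceed in four steps.
\smallskip

\textit{Step 1: the Melnikov functions.} Put $\epsilon=n\delta^n$, $x=\delta X$, $y=\delta^nY$, $\lambda_i=z_i\delta^{2(q-i)}$ and $z_q=1$. After a change of time, \eqref{counter} becomes
\[\dot X=Y-X^n-\delta^{2q-1}\sum z_iX^{l_i},\qquad\dot Y=-nX^{n-1}.\]
For $\delta=0$ it has the first integral $e^{-Y}(Y+1-X^n)$, with an oval at each level $e^{-u}$, $u>0$. To first order in $\delta^{2q-1}$, the change of this integral along the oval is
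\[-\sum z_i\oint e^{-Y}X^{l_i}dY=2e^{-u}\sum z_if_i(u),\]
where, with $Z=Y-u$,
\[f_i(u)=\int_{\mathbb R}e^{-Z}\,(u+1+Z-e^Z)_+^{\nu_i}\,dZ.\]
It suffices to find, for infinitely many $N$, a combination of $f_1,\dots,f_{N+1}$ that has $N+2$ sign changes and a nonzero last coefficient. We then take $q=N+1$.
\smallskip

\textit{Step 2: a Volterra equation.} A hat denotes the Laplace transform. For $z>1$,
\[\hat f_i(z)=\Gamma(\nu_i+1)z^{-\nu_i-1}\,e^zz^{1-z}\,\Gamma(z-1).\]
Binet's formula \cite[\S12.31]{WW} states that
\[\Gamma(z)=\sqrt{2\pi}\,z^{z-1/2}e^{-z}e^{\hat\phi(z)},\qquad\phi(v)=\frac1v\Big(\frac1{e^v-1}-\frac1v+\frac12\Big).\]
Define
\[K_0=\sum_{r\ge1}\frac{(-1)^r}{r!}\phi^{*r},\qquad K=K_0-1-1*K_0,\]
where $*$ is convolution along the segment $[0,v]$. Then $1+\hat K=(1-1/z)e^{-\hat\phi}$, and therefore
\begin{equation}\label{Volterra}
f_i+K*f_i=C_iu^{\nu_i+1/2},\qquad C_i>0.
\end{equation}
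The function $\phi$ is meromorphic. Its poles are the points $2\pi\ii j$, $j\ne0$, and they are simple with residue $1/(2\pi\ii j)$. Hence $K$ is holomorphic off the two rays $\pm\ii[2\pi,\infty[$, and real on the real axis. Off these rays,
\begin{equation}\label{Kbound}
|K(v)+\phi(v)|\le C\Big(1+\int_{[0,v]}|\phi(w)|\,|dw|\Big)\qquad\text{for }|v|\le3\pi.
\end{equation}
To see this, note that the $r$ arguments of $\phi$ in $\phi^{*r}(v)$ lie on $[0,v]$ and add up to $v$. All but the largest have modulus at most $3\pi/2$, where $\phi$ is bounded. So $|\phi^{*r}(v)|\le rC^r\int_{[0,v]}|\phi|$ for $r\ge2$, and \eqref{Kbound} follows.

Let $s>0$ and $u=s\tau^d$. For a function of the form $f(u)=u^{\nu_1+1/2}F(\tau)$ we have $f+K*f=u^{\nu_1+1/2}(F+LF)(\tau)$, where
\[LF(\tau)=\int_0^1G(\tau,t)F(t\tau)\,t^{\sigma-1}dt,\qquad G(\tau,t)=d\,s\tau^dK\big(s\tau^d(1-t^d)\big),\]
and $\sigma=d(\nu_1+\frac32)$. Suppose that $F+LF$ is a polynomial of degree exactly $N$. By \eqref{Volterra} and uniqueness for Volterra equations, $f$ is then a combination of $f_1,\dots,f_{N+1}$ with nonzero last coefficient. So we need such an $F$ with $N+2$ sign changes in $]0,1[$.
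\smallskip

\textit{Step 3: a limit operator of rank one.} Put $\vartheta=\pi/n\le\pi/4$ and $\varrho=(2\pi/s)^{1/d}$. For every $t\in[0,1]$, the function $G(\cdot,t)$ is holomorphic off the rays
\[\Sigma=\{\tau:\ |\tau|\ge\varrho,\ \arg\tau\text{ an odd multiple of }\vartheta\}.\]
The end points nearest to $1$ are $\tau_\pm=\varrho e^{\pm\ii\vartheta}$. We take $\varrho$ close to $\varrho_*=2\cos\vartheta$. For $\varrho=\varrho_*$, the disc $|\tau-1|\le1$ meets $\Sigma$ only at the points $\tau_\pm^*=1+e^{\pm2\ii\vartheta}$.

Let $\Omega=\{|\tau-\frac12|\le\frac12+\eta\}$, where $\eta>0$ is fixed and small. Then $\frac32\Omega$ is disjoint from $\Sigma$. Let $\mathcal B$ be the space of functions continuous on $\Omega$ and holomorphic inside, with the supremum norm. For $F\in\mathcal B$, let $T_NF$ be the remainder of the Taylor polynomial of degree $N-1$ at $\tau=1$, divided by $(1-\tau)^N$. Define a bounded operator on $\mathcal B$ by
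\[\mathcal L_Ng=T_NL\big((1-\tau)^Ng\big).\]

\begin{lemma}\label{lem-rank}
Let $N\to\infty$ and $\varrho\to\varrho_*$ in such a way that
\[w_N:=\frac{\Gamma(\sigma)}{2\pi\ii}\,\tau_+^{1-\sigma}N^{-\sigma}(1-\tau_+)^{-N}\longrightarrow w\in\mathbb C.\]
Then $\mathcal L_N$ converges in operator norm to
\[\mathcal Lg=g(0)\psi_w,\qquad\psi_w(\tau)=\frac w{\tau_+^*-\tau}+\frac{\overline w}{\tau_-^*-\tau}.\]
\end{lemma}
\begin{proof}
Let $\|g\|\le1$ and $\tau\in\Omega$. All estimates are uniform in $g$ and $\tau$. By Cauchy's formula, $\mathcal L_Ng(\tau)=\int_0^1\Lambda_t\,t^{\sigma-1}dt$, where
\[\Lambda_t=\frac1{2\pi\ii}\oint G(\zeta,t)\Big(\frac{1-t\zeta}{1-\zeta}\Big)^N\frac{g(t\zeta)}{\zeta-\tau}\,d\zeta.\]
The contour may be any simple closed curve that surrounds $\Omega$, lies in $t^{-1}\Omega$, and bounds a region disjoint from $\Sigma$.

\textit{The range $\frac13\le t<1$.} Use the contour $\frac2{1+t}\partial\Omega$. It lies outside the closed disc with diameter $[0,\frac2{1+t}]$, which is the set where $|1-t\zeta|\ge|1-\zeta|$. So $\Lambda_t\to0$ for each $t$. The contour is at distance at least $c(1-t)$ from $\Omega$, so $|\Lambda_t|\le C(1+|\ln(1-t)|)$. By dominated convergence, this range contributes $o(1)$.

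\textit{The range $0<t\le\frac13$.} Use the circle $|\zeta-1|=1+2\eta$, which lies in $3\Omega$, with a notch around each of the two rays that it meets. Such contours are standard in singularity analysis \cite{FO}. Near $\tau_+$ write $\zeta=\tau_+(1+\xi)$. The notch consists of the arc $|\xi|=1/N$, $|\arg\xi|\ge\pi/8$, and of the two segments $\arg\xi=\pm\pi/8$ that join this arc to the circle. The notch at $\tau_-$ is its conjugate.

On the circle,
\[\Big|\frac{1-t\zeta}{1-\zeta}\Big|\le\frac{1+2\eta/3}{1+2\eta}<1,\]
so the circle contributes an exponentially small amount.

On the notch we have $|1-t\zeta|\le1-ct$, because $|\tau_+^*|^2=2\operatorname{Re}\tau_+^*>0$ and $t\le\frac13$. Moreover,
\[\frac{1-\zeta}{1-\tau_+}=1+\frac{\xi\tau_+}{\tau_+-1},\qquad\arg\frac{\tau_+^*}{\tau_+^*-1}=-\vartheta.\]
So this quotient has modulus at least $1+c|\xi|$ on the segments, and at least $1-C/N$ on the arc. By hypothesis $|1-\tau_+|^{-N}=O(N^\sigma)$. Hence
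\begin{equation}\label{notch}
\int_{\text{notch}}\Big|\frac{1-t\zeta}{1-\zeta}\Big|^N|d\zeta|\le CN^{\sigma-1}e^{-cNt}.
\end{equation}

For $\zeta$ on the notch, the argument of $K$ in $G(\zeta,t)$ is $v=2\pi\ii(1+\xi)^d(1-t^d)$. We have $|v|\le3\pi$, and the segment $[0,v]$ stays at distance at least $c/N$ from $\pm2\pi\ii$. By \eqref{Kbound}, $K(v)=-\phi(v)+O(\ln N)$. In particular $G=O(N)$. So, by \eqref{notch}, the values $t\ge N^{-3/4}$ contribute $o(1)$.

For $t\le N^{-3/4}$ we have, on the notch,
\[G(\zeta,t)=-\frac{\zeta_t}{2\pi\ii(1-t^d)}\cdot\frac1{\zeta-\zeta_t}+O(\ln N),\qquad\zeta_t=\tau_+(1-t^d)^{-1/d}.\]
By \eqref{notch}, the error term contributes $O(N^{-1}\ln N)$ after integration in $t$. For the pole term, replace the notch by the arc of the circle that it cut out. The arc contributes an exponentially small amount, and we pick up minus the residue at $\zeta_t$.

Since $d\ge2$, we have $\zeta_t=\tau_++O(N^{-3/2})$. Also $Nt^2\le N^{-1/2}$ and $g(t\zeta_t)=g(0)+O(t)$. The contribution of the residue to $\Lambda_t$ is therefore
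\[\frac{\tau_+}{2\pi\ii}\,(1-\tau_+)^{-N}e^{-Nt\tau_+}\,\frac{g(0)+O(N^{-1/2})}{\tau_+-\tau}.\]
Integration against $t^{\sigma-1}dt$ gives $w_Ng(0)/(\tau_+-\tau)+o(1)$. In the same way, the other notch gives $\overline{w_N}\,g(0)/(\tau_--\tau)+o(1)$.
\end{proof}

Every $w\ne0$ occurs as such a limit. Take $N$ divisible by $n$ and $\varrho=\varrho_*-\chi/N$, with $\chi=O(\ln N)$ real. Then $1-\tau_+=-e^{2\ii\vartheta}(1-\chi e^{-\ii\vartheta}/N)$, so
\[w_N=C_*N^{-\sigma}\exp(\chi e^{-\ii\vartheta})(1+o(1))\]
with a constant $C_*\in\mathbb C\setminus\{0\}$. Choose $\chi$ so that the main term has modulus $|w|$. Its argument is then $\mathrm{const}-\sigma\tan\vartheta\,\ln N$. This is unbounded and its increments tend to $0$. So it converges to $\arg w$ modulo $2\pi$ along a subsequence.
\smallskip

\textit{Step 4: construction of the zeros.} Let
\[g_*(\tau)=\frac{(\tau-\frac13)(\tau-\frac23)}{(\tau-\tau_+^*)(\tau-\tau_-^*)}.\]
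By partial fractions, $(1-g_*)/g_*(0)=\psi_w$ for some $w\ne0$. For this $w$ we have $(1+\mathcal L)g_*=1$. The operator $1+\mathcal L$ is invertible, because $1+\psi_w(0)=1/g_*(0)\ne0$.

By Lemma \ref{lem-rank}, for infinitely many $N$ and suitable $s$ the operator $1+\mathcal L_N$ is invertible, and $g_N=(1+\mathcal L_N)^{-1}1$ is as close to $g_*$ as we wish. By uniqueness, $g_N$ is real on the real axis. It changes sign near $\frac13$ and near $\frac23$, and $g_N(1)\ne0$. Fix such $N$ and $s$.

For small $\varsigma>0$ put
\begin{gather*}
Q=g_N(1)\Big(\prod_{j=1}^N(1-\tau-j\varsigma)-(1-\tau)^N\Big),\\
g=(1+\mathcal L_N)^{-1}(1-T_NLQ),\qquad F=Q+(1-\tau)^Ng.
\end{gather*}
Since $\deg Q<N$, we have $T_N(F+LF)=1$. So $F+LF$ is a polynomial of degree exactly $N$.

As $\varsigma\to0$ we have $Q\to0$ and $g\to g_N$. Hence $F$ changes sign near $\frac13$ and near $\frac23$. Moreover,
\[\varsigma^{-N}F(1-\varsigma z)\longrightarrow g_N(1)\prod_{j=1}^N(z-j),\]
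which gives $N$ further sign changes just below $1$. Thus $F$ has at least $N+2$ sign changes in $]0,1[$, as required in Step 2.\qed

\subsection{Proof of Theorem \ref{thm-chirp}}\label{sec-chirp}
By bi-Lipschitz invariance we may take $f(x,\lambda_0)=x^n$. The chirp is then the union of the segments $]-y_k^{1/n},y_k^{1/n}[\,\times\{y_k\}$.

Let $\cdim(p)=q<\infty$, and put $j=2q-1$ and $k_r=cr^{-j/(n+j)}$ with $c$ small. By \eqref{gaps}, the $r$-neighborhoods of the segments with $1\le k\le k_r$ are disjoint, and the $k$-th has area comparable to $rk^{-1/j}$. The neighborhoods of the later segments lie in a rectangle of area $O(r^{(n+1)/(n+j)})$. Summing over $k\le k_r$, we obtain
\[|(\mathcal C_{\mathcal S})_r|\simeq r\ln(1/r)\quad(q=1),\qquad|(\mathcal C_{\mathcal S})_r|\simeq r^{\frac{n+1}{n+2q-1}}\quad(q\ge2).\]
This proves the theorem in finite codimension.

Let $\cdim(p)=\infty$ and fix $M>1$. We have $y_k-y_{k+1}=O(y_k^M)$. So, for small $r$, every $y\in\,]0,cr^{1/M}]$ satisfies $0\le y_k-y<r$ for some $k$. The $r$-neighborhood of the chirp therefore contains the region $\{|x|<y^{1/n},\ 0<y\le cr^{1/M}\}$. Its area is comparable to $r^{(n+1)/(nM)}$. As $M$ is arbitrary, $\dim_B\mathcal C_{\mathcal S}=2$. The closure of the chirp has zero area, so $|(\mathcal C_{\mathcal S})_r|\to0$ and the chirp is Minkowski degenerate.\qed

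\section{An application}\label{sec-appl}
Let $q\ge1$, let $h$ be any smooth function of $(x,y,\epsilon,b,\lambda)$, and consider
\[
\begin{vf}
\dot x&=&y-x^2\\
\dot y&=&\epsilon\Big(b-x+\sum_{i=1}^{q-1}\lambda_ix^{2i}+x^{2q}+(y-x^2)h\Big).
\end{vf}
\]
For $b=0$ the origin is a slow-fast Hopf point, and
\[I(y)=\int_{-\sqrt y}^{\sqrt y}\frac{4x\,dx}{1-\sum_{i=1}^{q-1}\lambda_ix^{2i-1}-x^{2q-1}}.\]
Hence $I_i=\frac8{2i+1}\lambda_i+O(|\lambda|^2)$ for $i<q$, and $I_q=\frac8{2q+1}$ at $\lambda=0$. At $(b,\lambda)=0$, the origin therefore has fractal codimension $q$, with $\dim_B\mathcal S=\frac{2q-1}{2q+1}$, and the family is generic. By Theorem \ref{thm-Hopf}, its cyclicity is exactly $q$, whatever $h$ is. For $q\ge2$, \cite[Theorem 3.4]{DHJR} gives the upper bound only if $h$ is analytic or a smooth Li\'enard form is known to exist.

\end{document}
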